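\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{The log-Sobolev inequality along the Fokker-Planck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a diffusion whose Bakry-\'Emery curvature has a lower bound, possibly negative. We show that its time marginals satisfy a log-Sobolev inequality uniformly in time if and only if the initial law and the invariant measure both satisfy one. The drift need not be contractive at large distances, nor a gradient. Moreover, from any sub-Gaussian initial law, the optimal constant converges to that of the invariant measure.

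For symmetric diffusions we obtain exponential convergence and a dimension-free bound for all times. Examples show that its dependence on the starting point has the optimal exponent, and that the curvature hypothesis cannot be dropped.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

The purpose of this paper is to determine when the law of a diffusion satisfies a log-Sobolev inequality (LSI) with a constant independent of time.

Let $E$ be a connected complete Riemannian manifold with distance $d$ and a base point $x_0$. Let $\mathrm L=\Delta+Z$, where $Z$ is a $C^1$ vector field, and assume that the semigroup $P_t$ has an invariant probability measure $\mu$. The curvature condition we use is
\begin{equation}\label{eqCurv}
 \mathrm{Ric}-\nabla Z\geqslant -K \quad\text{for some } K\geqslant0 .
\end{equation}
The \emph{symmetric case} is $Z=-\nabla V$ and $\mu=e^{-V}\dd x$, where (\ref{eqCurv}) becomes $\mathrm{Ric}+\mathrm{Hess}(V)\geqslant-K$. For a probability measure $\nu$, write $\nu_t=\nu P_t$ for the solution of the Fokker-Planck equation issued from $\nu$. We call $\nu$ \emph{sub-Gaussian} if $\nu(e^{ad^2(\cdot,x_0)})<\infty$ for some $a>0$. Norms $\|\cdot\|_p$ refer to $\mu$.

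Denote by $C(\nu)\in[0,\infty]$ the least constant such that
\[
 \Ent_\nu(f^2):=\nu(f^2\log f^2)-\nu(f^2)\log\nu(f^2)\leqslant 2C(\nu)\,\nu(|\nabla f|^2),\qquad f\in C_b^1(E).
\]
Thus $C(\delta_x)=0$. Put $\alpha(t)=(e^{2Kt}-1)/K$, read as $2t$ if $K=0$. The Bakry-\'Emery method gives the classical estimate (see \cite{Malrieu,MRW})
\begin{equation}\label{eqBE}
 C(\nu_t)\leqslant e^{2Kt}C(\nu)+\alpha(t).
\end{equation}
Its analogue under positive curvature is bounded in $t$, but (\ref{eqBE}) itself is not.

Monmarch\'e-Ren-Wang \cite{MRW} formulate the problem of finding conditions for $\sup_tC(\nu_t)<\infty$. Such bounds enter the sharp propagation of chaos of Lacker-Le Flem \cite{LLF}. In sampling, Liang-Mitra-Wibisono \cite{LMW} identify functional inequalities for $\nu_t$ as the step where they need strong log-concavity of $\mu$. Outside positive curvature, the general results we know of are set in $\mathbb R^n$ and assume contraction at large distances,
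\begin{equation}\label{eqDiss}
 \langle Z(x)-Z(y),x-y\rangle\leqslant -m|x-y|^2\quad\text{for }|x-y|\geqslant r,
\end{equation}
with $m>0$, or a variant of it. In \cite{MRW} one needs in addition either a high temperature, or that $\log(\dd\nu/\dd\mu)$ be the sum of a bounded and a Lipschitz function. In the latter case they also get $\limsup_t C(\nu_t)\leqslant C(\mu)$. Very recently Lu \cite{Lu} treated the symmetric case at every temperature under (\ref{eqCurv}) and (\ref{eqDiss}). We show that the obvious necessary condition is already sufficient.

\begin{theorem}\label{thmMain}
Under (\ref{eqCurv}), the following are equivalent.
\begin{enumerate}
\item $C(\mu)<\infty$.
\item $\sup_{t\geqslant0}C(\nu_t)<\infty$ for every $\nu$ with $C(\nu)<\infty$.
\item $\liminf_{t\to\infty}C(\nu_t)<\infty$ for some $\nu$.
\end{enumerate}
When they hold, $\lim_{t\to\infty}C(\nu_t)=C(\mu)$ for every sub-Gaussian $\nu$.
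\end{theorem}

The last assertion does not require $C(\nu)<\infty$, so the flow also creates the LSI.

In the symmetric case, Cattiaux-Guillin-Wu \cite{CGW} and, for the converse, Liu \cite{Liu} proved that (1) is equivalent under (\ref{eqCurv}) to the Lyapunov condition
\[
 \mathrm LW\leqslant(-ad^2(\cdot,x_0)+b)W,
\]
with $a>0$, $W>0$ and $W^{-1}$ locally bounded. This condition therefore characterizes the time-uniform LSI as well. For example, let $V$ be smooth on $\mathbb R^n$ and equal, outside a ball and up to a constant, to a positive $2$-homogeneous function. Then Theorem \ref{thmMain} applies, with $W=e^{\epsilon|x|^2}$, whereas (\ref{eqDiss}) fails whenever that homogeneous function is not convex.

For symmetric diffusions the statement can be made quantitative.

\begin{theorem}\label{thmRate}
Suppose $\mathrm L$ is symmetric, (\ref{eqCurv}) holds and $C(\mu)=1/\rho<\infty$. Let $R\geqslant2$ be such that
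\begin{equation}\label{eqR}
 \mu\Big[\Big(\frac{\dd\nu}{\dd\mu}\Big)^{1+R^{-2}}\Big]\leqslant e
 \qquad\text{or}\qquad
 \int e^{(\rho+K)d^2(x,y)/R^2}\dd\pi(x,y)\leqslant e,
\end{equation}
where $\nu\ll\mu$ in the first alternative and $\pi$ is a coupling of $\nu$ and $\mu$ in the second. There is a universal constant $c$ such that, with $T=\rho^{-1}\log\big(cR\sqrt{1+K/\rho}\,\big)$,
\begin{equation}\label{eqRate}
 \Big|\frac{C(\nu_t)}{C(\mu)}-1\Big|\leqslant e^{-\rho(t-T)}\quad\text{for all }t\geqslant T,
\end{equation}
and
\begin{equation}\label{eqSup}
 \sup_{t\geqslant0}C(\nu_t)\leqslant e^{2KT}C(\nu)+\alpha(T).
\end{equation}
\end{theorem}

In other words, the bound (\ref{eqBE}) may be frozen at time $T$. The Herbst argument \cite{AMS} shows that a measure satisfying an LSI is sub-Gaussian. Hence the product coupling gives (\ref{eqR}) with some $R$ for every sub-Gaussian $\nu$. For $\nu=\delta_x$ one can take $R$ proportional to $1+d(x,x_0)$, so that for $K>0$
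\begin{equation}\label{eqPoint}
 \sup_{t\geqslant0}C(\delta_xP_t)\leqslant A\,(1+d(x,x_0))^{2K/\rho}
\end{equation}
with $A$ independent of $x$.

One consequence is that two evolving laws merge, in relative entropy $H$, at the rate $2\rho$ which the LSI gives for convergence to $\mu$.

\begin{corollary}\label{corEnt}
In the setting of Theorem \ref{thmRate}, every probability measure $\sigma$ satisfies $H(\sigma_t|\nu_t)\leqslant4e^{-2\rho(t-T)}H(\sigma|\nu)$ for all $t\geqslant0$.
\end{corollary}

Finally, the exponent $2K/\rho$ in (\ref{eqPoint}) cannot be lowered, and (1) does not imply (2) without the curvature condition.

\begin{theorem}\label{thmSharp}
\begin{enumerate}
\item Let $K>0$ and $\tau\in(0,1)$. There is a symmetric diffusion on a complete $3$-manifold, satisfying (\ref{eqCurv}) and $1\leqslant C(\mu)\leqslant1+\tau$, and there are $c>0$ and points $x_j\to\infty$ such that
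\[ \sup_{t\geqslant0}C(\delta_{x_j}P_t)\geqslant c\,d(x_j,x_0)^{2K(1-\tau)}. \]
\item There is a smooth potential on $\mathbb R$ with $C(\mu)<\infty$ such that $\sup_{0\leqslant t\leqslant1}C(\gamma P_t)=\infty$, where $\gamma$ is the standard Gaussian measure.
\end{enumerate}
\end{theorem}

Let us relate the proofs to the literature. Hypercontractivity is a standard way to control R\'enyi divergences along the flow \cite{VW}, and together with its reverse form it brings all positive and negative moments of $\dd\nu_t/\dd\mu$ close to $1$. The difficulty is to transfer the \emph{optimal} constant across this density, which is in general unbounded. We split the entropy of a mixture as in \cite{CCN,Lu,MRW} and interpolate as in Wang \cite{Wang97}. For Theorem \ref{thmRate} we use a perturbation argument of Aida-Shigekawa type \cite{AS}. The usual last step in such arguments is Rothaus's lemma \cite{Rothaus}, which adds a multiple of the Poincar\'e constant, see e.g. \cite[Theorem 2.8]{CG}. Lemma \ref{lemTight} and Proposition \ref{propPert} avoid this loss. Note that \cite{MRW} also covers time-dependent drifts, which we do not treat. The bound in \cite{Lu} is uniform in the starting point, which Theorem \ref{thmSharp}(1) rules out in our generality.

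Sections 2, 3 and 4 prove Theorems \ref{thmMain}, \ref{thmRate} and \ref{thmSharp} in this order.

\section{Proof of Theorem \ref{thmMain}}

When $C(\mu)=1/\rho<\infty$, multiplying the metric by $\rho$ and dividing $\mathrm L$ by $\rho$ reduces us to $C(\mu)=1$, with $K/\rho$ and $\rho t$ in place of $K$ and $t$. We adopt this normalization in Sections 2 and 3, and put $\kappa=1+K$.

It suffices to test an LSI on functions with $\inf f>0$, as one sees from $\sqrt{f^2+\epsilon}$. Conversely, by cutoff, an LSI extends to all $C^1$ functions with $f,|\nabla f|\in L^2$. It also implies $\Var_\nu(f)\leqslant C(\nu)\nu(|\nabla f|^2)$. We shall often use Young's inequality in the form
\begin{equation}\label{eqYoung}
 \nu(\psi g^2)\leqslant\Ent_\nu(g^2)+\nu(g^2)\log\nu(e^\psi).
\end{equation}

\begin{lemma}\label{lemCurv}
Assume (\ref{eqCurv}), and let $f$ be bounded and measurable with $\inf f>0$. Then, for $p>1$,
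\begin{align}
 (P_1f)^p(x)&\leqslant P_1f^p(y)\exp\Big(\frac{p\kappa\, d^2(x,y)}{2(p-1)}\Big),\label{eqHarnack}\\
 |\nabla\log P_1f|^2&\leqslant2\kappa\Big(\frac{P_1(f\log f)}{P_1f}-\log P_1f\Big).\label{eqRevLSI}
\end{align}
If also $f\in C_b^1$, then $|\nabla P_tf|\leqslant e^{Kt}P_t|\nabla f|$ and
\begin{equation}\label{eqLocal}
 P_t(f^2\log f^2)-P_tf^2\log P_tf^2\leqslant2\alpha(t)P_t|\nabla f|^2 .
\end{equation}
\end{lemma}
\begin{proof}
These are in \cite[Section 2.3]{WangBook}, see also \cite[Sections 5.5 and 5.6]{BGL}. We have bounded $K/(1-e^{-2K})$ by $\kappa$.
\end{proof}

Integrating (\ref{eqLocal}) at time $s$ against $\nu_t$ gives
\begin{equation}\label{eqMix}
 \Ent_{\nu_{t+s}}(f^2)\leqslant2\alpha(s)\,\nu_{t+s}(|\nabla f|^2)+\Ent_{\nu_t}(P_sf^2).
\end{equation}
Since $|\nabla\sqrt{P_sf^2}|^2\leqslant e^{2Ks}P_s|\nabla f|^2$, the case $t=0$ yields (\ref{eqBE}).

\begin{lemma}\label{lemMom}
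Assume (\ref{eqCurv}), $C(\mu)=1$ and (\ref{eqR}); symmetry is not needed. Let $t\geqslant1$ and $\epsilon\geqslant Re^{1-t}$. Then $u_t=\dd\nu_t/\dd\mu$ satisfies
\[ \mu(u_t^\lambda)\leqslant e^{4\lambda^2\epsilon^2}\quad\text{for all integers $\lambda$ with }|\lambda|\leqslant\epsilon^{-2}. \]
\end{lemma}
\begin{proof}
We first check that $h=u_1$ satisfies
\begin{equation}\label{eqh}
 \nu_1(h^{R^{-2}})=\mu(h^{1+R^{-2}})\leqslant e .
\end{equation}
Under the first alternative in (\ref{eqR}), this holds because the adjoint $P_1^*$ contracts every $L^q(\mu)$, $q\geqslant1$. Under the second, let $q=1+R^{-2}$ and let $p$ be its conjugate. By (\ref{eqHarnack}) and H\"older's inequality,
\[
 \nu_1(f)\leqslant\int(P_1f^p(y))^{1/p}e^{(q-1)\kappa d^2(x,y)/2}\dd\pi
 \leqslant\|f\|_p\Big(\int e^{\kappa d^2/R^2}\dd\pi\Big)^{1/q},
\]
and (\ref{eqh}) follows by duality.

Next we recall hypercontractivity and its reverse form \cite{Gross,Borell,Bakry}. Let $p>0$, $q=q(s)=1+(p-1)e^{2s}$ and $g=P_sf$, where $f\in C_b^1$ and $\inf f>0$. It\^o's formula and the invariance of $\mu$ give, for $q\neq0$,
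\[
 \frac{\dd}{\dd s}\log\|g\|_q=\frac{2(q-1)}{q^2\mu(g^q)}\Big(\Ent_\mu(g^q)-2\mu(|\nabla g^{q/2}|^2)\Big).
\]
The bracket is nonpositive. Hence $\|P_sf\|_q\leqslant\|f\|_p$ if $p>1$, with the opposite inequality if $p<1$, and this extends to all $f\geqslant0$ by approximation. Conjugate exponents obey $p'-1=(q'-1)e^{2s}$. So the H\"older and reverse H\"older dualities give
\[
 \|P_s^*h\|_q\leqslant\|h\|_p\quad(p>1),\qquad \|P_s^*h\|_q\geqslant\|h\|_p\quad(q<0<p<1).
\]

Take $s=t-1$, so that $P_s^*h=u_t$. The cases $\lambda=0,1$ are trivial. For $\lambda>1$ put $\theta=(\lambda-1)e^{-2s}\leqslant R^{-2}$. Jensen's inequality and (\ref{eqh}) give $\mu(h^{1+\theta})=\nu_1(h^\theta)\leqslant e^{\theta R^2}$, and therefore
\[ \log\mu(u_t^\lambda)\leqslant\lambda\theta R^2\leqslant\lambda^2\epsilon^2 . \]
For $\lambda\leqslant-1$ put $\theta=(1+|\lambda|)e^{-2s}\leqslant2R^{-2}\leqslant\frac12$. Now Jensen's inequality gives $\mu(h^{1-\theta})=\nu_1(h^{-\theta})\geqslant e^{-\theta R^2}$. Thus $\|u_t\|_\lambda\geqslant e^{-2\theta R^2}$, and $\log\mu(u_t^\lambda)\leqslant2|\lambda|\theta R^2\leqslant4\lambda^2\epsilon^2$.
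\end{proof}

To keep track of optimal constants, we write the entropy as a weighted square. Define
\[
 \phi(x)=\frac{(1+x)^2\log(1+x)^2-(1+x)^2+1}{x^2},\qquad\phi(0)=2 .
\]
This is a nonnegative $C^1$ function on $\mathbb R$. As $|x|\to\infty$, we have $x\phi'(x)\to2$ and $\phi(x)-\log(1+x^2)\to-1$. So there is a universal $c_0$ such that, for $x,s\in\mathbb R$ and $\lambda\geqslant1$,
\begin{equation}\label{eqphi}
 |\phi(e^sx)-\phi(x)|\leqslant c_0|s|,\qquad \phi(x)-\phi(\lambda x)\leqslant c_0\min\{1,\lambda|x|\}.
\end{equation}
If $a>0$, $F=a+G$ and $m=\nu(F^2)$, then
\begin{equation}\label{eqSquare}
 \nu\big(G^2\phi(G/a)\big)=\Ent_\nu(F^2)+\Big(m\log\frac m{a^2}-m+a^2\Big).
\end{equation}
The last bracket is nonnegative and vanishes at $m=a^2$.

\begin{lemma}\label{lemTight}
There are universal $c,\epsilon_0>0$ with the following property. If $0<\epsilon\leqslant\epsilon_0$ and
\[ \Ent_\nu(f^2)\leqslant2A\,\nu(|\nabla f|^2)+\epsilon\,\nu(f^2)\quad\text{for all }f\in C_b^1, \]
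then $C(\nu)\leqslant A\big(1+c/\log(1/\epsilon)\big)$.
\end{lemma}
\begin{proof}
Let $f>0$ with $\nu(f^2)=1$, and write $S=\Ent_\nu(f^2)$ and $D=2A\nu(|\nabla f|^2)$. If $S\geqslant\sqrt\epsilon$, the hypothesis gives $(1-\sqrt\epsilon)S\leqslant D$. Suppose then that $0<S<\sqrt\epsilon$. Put $G=f-1$ and $v=\nu(G^2)^{1/2}$. By Jensen's inequality for the measure $f^2\nu$,
\[ v^2=-2\nu(G)=2(1-\nu f)\leqslant-2\log\nu f\leqslant S . \]
Hence $\lambda:=\epsilon^{1/4}/v\geqslant1$. The function $F=1+\lambda G$ has
\[ \nu(F^2)=1+\lambda(\lambda-1)v^2\in[1,1+\sqrt\epsilon]. \]
Apply the hypothesis to $F$ and use (\ref{eqSquare}) with $a=1$, where the bracket is at most $\epsilon$. After division by $\lambda^2$ we get
\[ \nu\big(G^2\phi(\lambda G)\big)\leqslant D+3\epsilon\lambda^{-2}\leqslant D+3\sqrt\epsilon\,S . \]

Set $\psi=\min\{1,\lambda|G|\}$ and $\beta=\frac14\log(1/\epsilon)$. Convexity gives $\nu(e^{\beta\psi})\leqslant1+e^\beta\lambda v=2$. By (\ref{eqYoung}) and the hypothesis applied to $G$,
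\[ \beta\,\nu(\psi G^2)\leqslant D+(\epsilon+\log2)v^2\leqslant D+S . \]
Since $S=\nu(G^2\phi(G))$, the second inequality in (\ref{eqphi}) now yields
\[ S\leqslant D+3\sqrt\epsilon\,S+c_0\beta^{-1}(D+S). \]
For small $\epsilon$, absorbing the multiples of $S$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We bound the limit from below, then from above.

{\bf Step 1}. The transition probabilities are mutually equivalent by (\ref{eqHarnack}). Doob's theorem thus gives $\nu_t\to\mu$ in total variation for every $\nu$. Passing to the limit in the LSI for a fixed $f\in C_b^1$, we obtain
\begin{equation}\label{eqLiminf}
 C(\mu)\leqslant\liminf_{t\to\infty}C(\nu_t).
\end{equation}
So (3) implies (1). Taking a point mass shows that (2) implies (3).

{\bf Step 2}. Suppose $C(\mu)=1$ and $\nu$ is sub-Gaussian. Then (\ref{eqR}) holds for some $R$. Lemma \ref{lemMom} and Jensen's inequality give
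\begin{equation}\label{eqAllMom}
 \limsup_{t\to\infty}\mu(u_t^\lambda)\leqslant1\quad\text{for all }\lambda\in\mathbb R .
\end{equation}
Fix $s>0$ and $1<p<\tilde p<\tilde q<q=1+(p-1)e^{2s}$. For bounded $F\geqslant0$, H\"older's inequality gives
\begin{align*}
 \|P_sF\|_{L^{\tilde q}(\nu_t)}&\leqslant\|P_sF\|_q\;\mu\big(u_t^{q/(q-\tilde q)}\big)^{1/\tilde q-1/q},\\
 \|F\|_p&\leqslant\|F\|_{L^{\tilde p}(\nu_{t+s})}\;\mu\big(u_{t+s}^{-p/(\tilde p-p)}\big)^{1/p-1/\tilde p}.
\end{align*}
Combine these with $\|P_sF\|_q\leqslant\|F\|_p$ and (\ref{eqAllMom}). It follows that the norm of $P_s:L^{\tilde p}(\nu_{t+s})\to L^{\tilde q}(\nu_t)$ is at most $e^{\epsilon_t}$, where $\epsilon_t\to0$.

The norm of $P_s:L^1(\nu_{t+s})\to L^1(\nu_t)$ is $1$. For $r\in[0,1]$, the Riesz-Thorin theorem therefore gives
\[ \|P_sF\|_{L^{q_r}(\nu_t)}\leqslant e^{r\epsilon_t}\|F\|_{L^{p_r}(\nu_{t+s})}, \]
where $1/p_r=1-r+r/\tilde p$ and $1/q_r=1-r+r/\tilde q$. Take $F=f^2$ with $\nu_{t+s}(f^2)=1$. Both sides equal $1$ at $r=0$, and differentiating there gives
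\[
 \Ent_{\nu_t}(P_sf^2)\leqslant\theta\,\Ent_{\nu_{t+s}}(f^2)+\frac{\epsilon_t}{1-1/\tilde q},\qquad\theta=\frac{1-1/\tilde p}{1-1/\tilde q}<1 .
\]
Inserting this in (\ref{eqMix}), we find for all $f\in C_b^1$
\[
 \Ent_{\nu_{t+s}}(f^2)\leqslant\frac{2\alpha(s)}{1-\theta}\,\nu_{t+s}(|\nabla f|^2)+\frac{\epsilon_t}{(1-\theta)(1-1/\tilde q)}\,\nu_{t+s}(f^2).
\]

{\bf Step 3}. By Lemma \ref{lemTight}, $\limsup_tC(\nu_t)\leqslant\alpha(s)/(1-\theta)$. Let $\tilde p\to p$, $\tilde q\to q$ and then $p\to1$, so that $\theta\to e^{-2s}$. Since $\alpha(s)/(1-e^{-2s})\to1$ as $s\to0$, we conclude that $\limsup_tC(\nu_t)\leqslant1$. With (\ref{eqLiminf}), this proves $C(\nu_t)\to C(\mu)$.

If $C(\nu)<\infty$, then $\nu$ is sub-Gaussian, so $C(\nu_t)$ is bounded for large $t$. On bounded time intervals (\ref{eqBE}) applies. Thus (1) implies (2).
\end{proof}

\section{Proof of Theorem \ref{thmRate}}

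We begin with a perturbation result in which no curvature is involved. As in \cite{AS} and \cite[Section 3]{Liu}, the LSI and (\ref{eqYoung}) let the Dirichlet form absorb an exponentially integrable potential.

\begin{proposition}\label{propPert}
There is a universal $c_1\geqslant1$ with the following property. Let $\mu$ and $\nu=e^w\mu$ be any probability measures on $E$ with $0<C(\mu)<\infty$ and $w\in C^1(E)$. If $0<\eta\leqslant1/c_1$ and
\begin{equation}\label{eqPert}
 \mu\big(e^{|w|/\eta}\big)\leqslant e,\qquad\mu\big(e^{C(\mu)|\nabla w|^2/\eta^2}\big)\leqslant e,
\end{equation}
then $|C(\nu)/C(\mu)-1|\leqslant c_1\eta$.
\end{proposition}
\begin{proof}
We first show that (\ref{eqPert}) with $\eta\leqslant\frac12$ implies
\begin{equation}\label{eqOneSide}
 C(\nu)\leqslant\frac{1+c_0\eta}{(1-\eta)^2}\,C(\mu).
\end{equation}
By scaling, let $C(\mu)=1$. Take $f\in C_b^1$ with $f>0$, and for $a\geqslant0$ set
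\[ G=(f-a)e^{w/2},\qquad F=a+G=fe^{w/2}+a(1-e^{w/2}). \]
By (\ref{eqPert}), both $G$ and $|\nabla G|$ belong to $L^2(\mu)$. Jensen's inequality gives $\frac12<e^{-\eta/2}\leqslant\mu(e^{w/2})\leqslant1$. Hence $\mu F\geqslant0$ and $\mu((1-e^{w/2})^2)<1$. So $\mu(F^2)-a^2$ is positive at $a=0$ and negative for large $a$. We fix $a>0$ with $\mu(F^2)=a^2$.

Write $D=\mu(|\nabla G|^2)$. As $0\leqslant\mu F\leqslant a$, the Poincar\'e inequality gives
\[ \mu(G^2)=2a(a-\mu F)\leqslant2\Var_\mu(F)\leqslant2D . \]
Therefore $\Ent_\mu(G^2)+\mu(G^2)\leqslant4D$, and (\ref{eqYoung}) with (\ref{eqPert}) yields
\[ \mu(|w|G^2)\leqslant4\eta D,\qquad\mu(|\nabla w|^2G^2)\leqslant4\eta^2D . \]
Now use (\ref{eqSquare}) for $\nu$, then (\ref{eqphi}), then (\ref{eqSquare}) for $\mu$:
\begin{align*}
 \Ent_\nu(f^2)&\leqslant\nu\Big((f-a)^2\phi\Big(\frac{f-a}a\Big)\Big)=\mu\Big(G^2\phi\Big(\frac{e^{-w/2}G}a\Big)\Big)\\
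 &\leqslant\Ent_\mu(F^2)+\frac{c_0}2\mu(|w|G^2)\leqslant2(1+c_0\eta)D .
\end{align*}
From $\nabla G=e^{w/2}\nabla f+\frac12G\nabla w$ we get $\sqrt D\leqslant\nu(|\nabla f|^2)^{1/2}+\eta\sqrt D$. This proves (\ref{eqOneSide}).

For small $\eta$ it follows that $C(\nu)\leqslant2C(\mu)$. Moreover $\mu(e^{2w})\leqslant e$, so the Cauchy-Schwarz inequality gives $\nu(e^{\psi/2})\leqslant e$ whenever $\mu(e^\psi)\leqslant e$. Hence (\ref{eqPert}) holds with $(\nu,-w,2\eta)$ in place of $(\mu,w,\eta)$. A second application of (\ref{eqOneSide}) gives the lower bound on $C(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRate}]
Take $c=23e^2c_1$. For $t\geqslant T$ put
\[ \epsilon=Re^{2-t},\qquad\eta=23\sqrt\kappa\,\epsilon . \]
Then $c_1\eta=e^{-(t-T)}\leqslant1$. In particular $\epsilon\leqslant1/23$ and $t\geqslant2$, and Lemma \ref{lemMom} applies with this $\epsilon$ to both $u_{t-1}$ and $u_t$. Write $w_s=\log u_s$. By symmetry $u_t=P_1u_{t-1}$, which is positive and $C^1$. We verify (\ref{eqPert}) for $w_t$.

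{\bf Step 1}. Let $\lambda=\lfloor1/(4\epsilon)\rfloor$, so that $\lambda\geqslant1/\eta$. Lemma \ref{lemMom} gives
\[ \mu(e^{|w_t|/\eta})\leqslant\mu(u_t^\lambda)+\mu(u_t^{-\lambda})\leqslant2e^{1/4}\leqslant e . \]

{\bf Step 2}. By Jensen's inequality and the arithmetic-geometric mean inequality, the bracket in (\ref{eqRevLSI}) is at most
\[ \log\frac{P_1f^2}{(P_1f)^2}\leqslant\log\big(P_1f^2\,P_1f^{-2}\big)\leqslant2\log P_1\cosh(2\log f). \]
Apply this to $f_n=(u_{t-1}\wedge n)\vee n^{-1}$. Since $f_n\to u_{t-1}$ in $L^2(\mu)$, parabolic regularity gives $P_1f_n\to u_t$ locally in $C^1$. Thus
\[ |\nabla w_t|^2\leqslant4\kappa\log P_1\cosh(2w_{t-1}). \]
Let $N=\lfloor1/(64\epsilon^2)\rfloor$, so that $N\geqslant1/(128\epsilon^2)\geqslant4\kappa/\eta^2$. Let $S_N$ be a sum of $N$ independent symmetric signs. Then $\cosh^Nx=\mathbb Ee^{xS_N}$, and $\mathbb Ee^{aS_N^2}\leqslant(1-2aN)^{-1/2}$ for $0\leqslant2aN<1$. As $|2S_N|\leqslant\epsilon^{-2}$, Jensen's inequality and Lemma \ref{lemMom} give
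\[
 \mu\big(e^{|\nabla w_t|^2/\eta^2}\big)\leqslant\mu\big(\cosh^N(2w_{t-1})\big)=\mathbb E\,\mu\big(u_{t-1}^{2S_N}\big)
 \leqslant\mathbb Ee^{16\epsilon^2S_N^2}\leqslant\sqrt2 .
\]

{\bf Step 3}. Proposition \ref{propPert} now gives (\ref{eqRate}). In particular $C(\nu_t)\leqslant2\leqslant\alpha(T)$ for $t\geqslant T$. For $t\leqslant T$ we use (\ref{eqBE}), and (\ref{eqSup}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corEnt}]
Relative entropy does not increase under $P_t$, so we may assume $t>T$. For $s\in[T,t]$ put $B(s)=1+e^{T-s}\geqslant C(\nu_s)$ and $\theta(s)=\exp(2\int_s^tB(r)^{-1}\dd r)$. Then $\theta(T)\geqslant\frac14e^{2(t-T)}$.

Given $\varphi\in C_b^1$, set $g_s=\exp(\theta(s)P_{t-s}\varphi)$ and $\Lambda(s)=\theta(s)^{-1}\log\nu_s(g_s)$. By It\^o's formula and the LSI for $\nu_s$,
\[ \theta^2\nu_s(g_s)\Lambda'=\theta'\,\Ent_{\nu_s}(g_s)+4\theta\,\nu_s(|\nabla\sqrt{g_s}|^2)\geqslant0 . \]
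Together with (\ref{eqYoung}), this gives
\[ \sigma_t(\varphi)-\log\nu_t(e^\varphi)\leqslant\sigma_T(P_{t-T}\varphi)-\Lambda(T)\leqslant\frac{H(\sigma_T|\nu_T)}{\theta(T)}\leqslant\frac{H(\sigma|\nu)}{\theta(T)} . \]
The supremum of the left side over $\varphi$ is $H(\sigma_t|\nu_t)$.
\end{proof}

\section{Proof of Theorem \ref{thmSharp}}

\begin{proof}[Proof of (1)]
The example stretches an irrational direction of a torus while the process travels towards the centre.

{\bf Step 1}. Let $E=\mathbb R\times(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $(r,y_1,y_2)$ and $x_0=(0,0,0)$. Put $\beta=2K/\tau$ and
\[ X=\partial_{y_1}-\sqrt2\,\partial_{y_2},\qquad Y=\partial_{y_1}+\sqrt2\,\partial_{y_2},\qquad b(r)=(1+r^2/r_0^2)^{1/2}. \]
Declare $\partial_r$, $\epsilon^{-1}b^KX$, $\epsilon^{-1}b^{-\beta}Y$ orthonormal, with $r_0\geqslant1$ and $\epsilon>0$ to be chosen. This metric is complete. Take $\mu=\gamma\otimes m$, where $m$ is the Haar probability measure. Then
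\[ \mathrm L=\partial_r^2-r\partial_r+\epsilon^{-2}\big(b^{2K}X^2+b^{-2\beta}Y^2\big). \]
The two warping functions have logarithmic derivatives $a_1=-Kr/(r_0^2+r^2)$ and $a_2=\beta r/(r_0^2+r^2)$, and $V'=r+a_1+a_2$. By the formulas for warped products, $\mathrm{Ric}+\mathrm{Hess}(V)$ is diagonal in our frame, with entries
\[
 1-a_1^2-a_2^2\geqslant1-\frac{K^2+\beta^2}{4r_0^2},\quad
 ra_1-a_1'\geqslant-K\frac{r^2+1}{r^2+r_0^2},\quad
 ra_2-a_2'\geqslant-\frac\beta{r_0^2}.
\]
Fix $r_0$ so large that all three are at least $-K$.

{\bf Step 2}. Functions of $r$ show that $C(\mu)\geqslant1$. For the upper bound, there is $c_2$ such that on the torus, for all $s>0$,
\[ \Ent_m(f^2)\leqslant s\,m(|Xf|^2+|Yf|^2)+c_2\log_+(c_2/s)\Var_m(f). \]
For large $s$ this is the LSI of the torus. For the remaining $s$, apply to $f-m(f)$ the family of defective LSIs given by ultracontractivity \cite[Section 2.2]{Davies}, and use Rothaus's inequality $\Ent_m(f^2)\leqslant\Ent_m((f-m(f))^2)+2\Var_m(f)$.

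Let $f\in C_b^1(E)$ be positive. Use this inequality on each fibre with $s=\epsilon^{-2}b^{-2\beta}$, and the Gaussian LSI for $r\mapsto m(f^2(r,\cdot))^{1/2}$. Since $b\geqslant1$, we get
\[ \Ent_\mu(f^2)\leqslant2\mu(|\nabla f|^2)+\gamma(\psi v^2), \]
where $\psi=c_2\log_+(c_2\epsilon^2b^{2\beta})$ and $v(r)=\Var_m(f(r,\cdot))^{1/2}$. Here $|v'|^2\leqslant m(|\partial_rf|^2)$ almost everywhere. Also $\gamma(v^2)\leqslant\Var_\mu(f)\leqslant\Ent_\mu(f^2)$, because $f>0$.

Choose $\zeta\in(0,1)$ with $(1+\zeta)/(1-\zeta)\leqslant1+\tau$. By dominated convergence we can fix $\epsilon$ so that $\gamma(e^{\psi/\zeta})\leqslant e$. Then (\ref{eqYoung}) and the Gaussian LSI give
\[ \gamma(\psi v^2)\leqslant2\zeta\mu(|\nabla f|^2)+\zeta\Ent_\mu(f^2). \]
Hence $C(\mu)\leqslant1+\tau$.

{\bf Step 3}. Let $k,l$ be the integers with $k+l\sqrt2=(1+\sqrt2)^j$, and call this number $S^K$. Then $|k-l\sqrt2|=S^{-K}$. The angle $\Theta=ky_1+ly_2$ satisfies
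\[ |\nabla\Theta|^2=Q(r):=\epsilon^{-2}\big(b^{2K}S^{-2K}+b^{-2\beta}S^{2K}\big). \]
Start the diffusion at $x_j=(S,0,0)$, so that $d(x_j,x_0)=S$, and take $t=(1-\tau)\log S$ with $j$ large. Its first coordinate $\xi_s$ is an Ornstein-Uhlenbeck process. Given $\xi$, the angle at time $t$ is, modulo $2\pi$, a centred Gaussian of variance $2\int_0^tQ(\xi_s)\dd s$. Thus
\[ \Var_{\delta_{x_j}P_t}(\sin\Theta)=\tfrac12\,\mathbb E\Big(1-e^{-4\int_0^tQ(\xi_s)\dd s}\Big). \]
With probability tending to $1$, we have $\xi_s\geqslant S/3$ on $[0,1]$, and then $Q(\xi_s)\geqslant\epsilon^{-2}(3r_0)^{-2K}$ there. So the variance stays away from $0$ as $j\to\infty$.

On the other hand, $\xi_t$ is Gaussian with mean $S^\tau$ and variance at most $1$. Consequently
\[ P_t|\nabla\sin\Theta|^2(x_j)\leqslant\mathbb EQ(\xi_t)=O\big(S^{2K\tau-2K}+S^{2K-2\beta\tau}\big)=O\big(S^{-2K(1-\tau)}\big). \]
The Poincar\'e inequality for $\delta_{x_j}P_t$ gives the claim.
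\end{proof}

\begin{proof}[Proof of (2)]
Here we add steep steps to a Gaussian potential.

{\bf Step 1}. Let $\chi$ be smooth and nondecreasing, zero on $(-\infty,-1]$, constant on $[4,\infty)$, and with $\chi'=1$ on $[0,3]$. Put $a_k=10^k$ and
\[ V(x)=\frac{x^2}2+\sum_{k\geqslant1}k\,\chi\big(a_k(x-a_k)\big)+\text{const}. \]
Then $V'(x)\geqslant x$ everywhere, with equality for $x\leqslant0$, and $V(x)=O(x^2)$. Let $x_*$ be the median of $\mu$. By the Bobkov-G\"otze criterion \cite{BG}, $C(\mu)<\infty$ if
\[ \sup_{x>x_*}\ \mu([x,\infty))\,\log\frac1{\mu([x,\infty))}\,\int_{x_*}^xe^{V}<\infty \]
and the analogous condition holds on the left. The left tail is Gaussian. For large $x$ we have $\mu([x,\infty))\leqslant e^{-V(x)}/x$ and $\int_{x_*}^xe^V\leqslant2e^{V(x)}/x$. The expression above is then at most $2(V(x)+\log x)/x^2$, which is bounded.

{\bf Step 2}. Let $\nu_t=\gamma P_t$. Fix $k$ and write $a=a_k$, $\ell=1/a$ and $M=\gamma([a,\infty))\leqslant e^{-a^2/2}$. Comparison with the stationary Ornstein-Uhlenbeck process gives $\nu_t([a,\infty))\leqslant M$ for all $t$.

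Let $p$ be the Lebesgue density of $\ell^{-2}\int_0^{\ell^2}\nu_t\,\dd t$. Integrating the Fokker-Planck equation in time and space, we get for $x\geqslant a$
\[ p'(x)+V'(x)p(x)=\ell^{-2}\big(\gamma([x,\infty))-\nu_{\ell^2}([x,\infty))\big)\leqslant M\ell^{-2}. \]
We have $V'\geqslant k/\ell$ on $[a,a+3\ell]$, and $p\leqslant M/\ell$ at some point of $[a,a+\ell]$. Gronwall's lemma then gives $p\leqslant(e^{-k}+k^{-1})M/\ell$ on $J=[a+2\ell,a+3\ell]$. So there is $t\leqslant\ell^2$ with $\nu_t(J)\leqslant2M/k$.

{\bf Step 3}. Below, $c>0$ denotes constants independent of $k$. The process starts in $[a+5\ell,a+6\ell]$ with probability at least $cM$. On $[a+4\ell,a+7\ell]$ the drift has size at most $2/\ell$. By Brownian scaling and Girsanov's theorem, the process then stays in this interval up to time $\ell^2$ with probability at least $c$. Hence $\nu_t([a+3\ell,\infty))\geqslant cM$.

Take $f\in C_b^1$ equal to $0$ on the left of $J$ and to $1$ on its right, with $|f'|\leqslant2/\ell$. By Jensen's inequality,
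\[ \Ent_{\nu_t}(f^2)\geqslant\nu_t(f^2)\log\frac1{\nu_t(f\neq0)}\geqslant cMa^2, \]
while $\nu_t(|f'|^2)\leqslant8Ma^2/k$. Therefore $C(\nu_t)\geqslant ck$, and $k$ is arbitrary.
\end{proof}

\end{document}
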